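\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\newcommand{\aA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\spec}{\rightsquigarrow}

\title{Hodge quantum Lefschetz by moving the section}
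\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gu\'er\'e's quantum Lefschetz theorem for Hodge--Gromov--Witten classes and of his formula for chain hypersurfaces in weighted projective spaces. It uses only deformation invariance and virtual localization. For loop hypersurfaces, we show that the published formula fails in an example and prove a corrected one in all genera. The same argument covers invertible polynomials in genus zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum Lefschetz principle computes the Gromov--Witten theory of the zero locus of a section of a bundle $\cN$ by inserting the Euler class of $R\pi_*f^*\cN$ in the theory of the ambient space; see \cite{KKP}. It requires $H^1(C,f^*\cN)$ to vanish for all stable maps. This fails in positive genus, and for hypersurfaces in weighted projective spaces it can fail in genus zero; see \cite{CGIJJM}.

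Gu\'er\'e \cite{G} found a substitute. Suppose that $X$ is a fiber of a family over $\aA^1$ with a smooth total space and a suitable $\CC^*$-action. Then the twisted class of the ambient space, defined by localization for a large torus $T$, can be restricted to $\CC^*\subset T$. It becomes a polynomial, whose constant term is the Gromov--Witten class of $X$ multiplied by $(-1)^g\lambda_g$. In this paper, we prove:
\begin{itemize}
\item this general theorem, \cite[Theorem 3.8]{G}, over an affine space of any dimension; see Theorem~\ref{main};
\item the all-genus formula for chain polynomials, \cite[Theorem 4.3]{G}; see Theorem~\ref{chain};
\item corrected formulas for loop polynomials in all genera and for invertible polynomials in genus zero; see Theorem~\ref{loop}.
\end{itemize}

Our method is to allow sections that are not transverse. To a torus $G$ and an invariant section $\sigma$ satisfying a vanishing condition, we attach a \emph{residue} $R_G(\sigma)$. It is the right-hand side of the localization formula for the zero locus of $\sigma$, which may make sense when the left-hand side does not. The residue is constant when the section moves, and it specializes when the torus shrinks. The theorem is then the sequence
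\[
R_T(0)\ \spec\ R_G(0)\ =\ R_G(\sigma)\ \spec\ R_1(\sigma),
\]
which starts with the twisted class and ends with the Gromov--Witten class of the total space. The Hodge class appears because rescaling the base deforms the total space to $X\times\aA^1$.

This replaces Sections 2 and 3 of \cite{G}. We need neither the regularized obstruction theory nor the regularized cycle of the singular fiber. We never compare two virtual cycles along an embedding of moduli spaces, so compatible obstruction theories and the functoriality theorem disappear as well. In the applications, one GIT quotient replaces the iterated weighted blow-ups.

We do not prove the formulas of \cite{G} that involve loops in their printed form. The ambient space used there violates a hypothesis of the general theorem, and Example~\ref{counter} shows that \cite[Theorem 4.8]{G} is false as stated. We leave open whether its genus zero versions, \cite[Corollary 4.11]{G} and the case of \cite[Theorem 4.13]{G} with loops, hold as printed. Theorem~\ref{loop} computes the same invariants with the same tori, but on another toric stack and with the specialization made in two steps.

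\subsubsection*{Related works}
The one-parameter families and their torus actions are Gu\'er\'e's. Lemma~\ref{shrink} extends the change of torus in \cite[Proposition 3.6]{G}, and the vanishing argument in Theorem~\ref{main} is the Serre dual of \cite[Proposition 3.1]{G}. Scaling a section to zero is classical in intersection theory. It is also familiar for gauged linear sigma models, where Shoemaker \cite{Sh} compares the theories with and without potential. Our fields are the $p$-fields of Chang--Li \cite{CL}, see also \cite{CJW}, but we use no result about their moduli. Derived zero loci in the quantum Lefschetz problem are studied by Kern \cite{Ke} and by Oh--Thomas \cite{OT}, who prove a general formula with the denominator cleared. Other approaches to non-convex invariants in genus zero are \cite{Wa,JSZ}.

\section{Residue of a section}

In this section, we define the residue and prove its two properties.

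\subsubsection*{Conventions}
We work over $\CC$, with rational Chow groups. As usual for Deligne--Mumford (DM) stacks, tori are replaced by finite covers when we take fixed loci and weights.

Let $\cP$ be a smooth DM stack, proper over $\aA^r$, with coarse space projective over $\aA^r$. A torus $T$ acts on $\cP$, compatibly with a linear action on $\aA^r$, and $\cN$ is a $T$-equivariant vector bundle on $\cP$. Fix $g,n$ with $2g-2+n>0$, a curve class in $\cP$, and isotropies at the markings. Let $\cM$ be the stack of twisted stable maps to $\cP$ with these data, $\pi$ its universal curve, $f$ its universal map, and $\EE$ the Hodge bundle. For a closed substack $Z\subset\cP$, let $\cM(Z)\subset\cM$ be the locus of maps factoring through $Z$. The morphism $q\colon\cM\to\Mgn\times\aA^r$ is proper \cite{AV}, and the perfect complexes below have global resolutions \cite{AGOT}. We fix a product of insertions $\alpha\in A_T^*(\cM)$.

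For a subtorus $H\subset T$, homotopy invariance identifies localized $H$-equivariant classes on $\Mgn\times\aA^r$ with rational functions of the parameters of $H$, with values in $A_*(\Mgn)$. Given $G\subset H$, we write $R\spec R'$, and say that $R$ \emph{specializes} to $R'$, if $R=A/D$ for polynomials $A,D$ with $D|_G\neq0$ and $R'=A|_G/D|_G$.

\subsection{Standard facts}
We use the following results.

\begin{enumerate}
\item[(F1)] For a DM stack $Z$, possibly singular, $R\pi_*(f^*L_Z\otimes\omega_\pi)[1]$ is an obstruction theory for maps to $Z$, relative to the stack of twisted curves. It is functorial and also exists for targets over a base; see \cite[Section 6]{BF} and \cite{We}.
\item[(F2)] The virtual cycle of a perfect obstruction theory relative to $\aA^1$ restricts, under the Gysin map, to the virtual cycle of each fiber; see \cite[Proposition 7.2]{BF}.
\item[(F3)] Let a torus $G$ act on a DM stack $M$ with an equivariant obstruction theory. Its fixed part is an obstruction theory on $M^G$. Push-forward along $\iota\colon M^G\to M$ is bijective on localized Chow groups, and if the theory is perfect, then $[M]^\vir=\iota_*\big([M^G]^\vir/e_G(N^\vir)\big)$; see \cite{GP,CKL,AKLPR}.
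\end{enumerate}
The first assertion of (F3) is usually stated for perfect theories, but its proof does not use perfectness: if $M$ is locally cut out by an ideal $I$ in a smooth $Y$, then $M^G$ is cut out in $Y^G$ by the invariant elements of $I$, and $\Omega_{Y^G}$ is the fixed part of $\Omega_Y|_{Y^G}$.

We also recall that, for $Y$ smooth and proper, we have equivariantly
\begin{equation}\label{product}
[\cM(Y\times\aA^r)]^\vir=e(\EE^\vee\otimes T_0\aA^r)\cap\big([\cM(Y)]^\vir\times[\aA^r]\big).
\end{equation}
Indeed, the factor $\aA^r$ contributes the summand $R\pi_*\cO\otimes T_0\aA^r$. Its $h^0$ is tangent to $\aA^r$, and its $h^1$ is the obstruction bundle $\EE^\vee\otimes T_0\aA^r$.

\subsection{Admissible sections}
Let $G\subset T$ be a subtorus and $\sigma$ any $G$-invariant section of $\cN$, with zero locus $Z$. The cone of the natural map
\[
\big[\cN^\vee\xrightarrow{\,d\sigma\,}\Omega_\cP\big]\big|_Z\longrightarrow L_Z
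\]
lies in degrees $\leq-2$, and the functor $R\pi_*(f^*(-)\otimes\omega_\pi)[1]$ preserves this bound. Composing with (F1) and adding the deformations of the curve, we obtain an equivariant obstruction theory on $\cM(Z)$. Its dual $\TT_\sigma$ is a perfect complex of amplitude $[0,2]$, and at a map $f\colon C\to Z$ we have
\begin{equation}\label{h2}
H^2(\TT_\sigma|_f)=\operatorname{coker}\big(H^1(C,f^*T_\cP)\xrightarrow{\,d\sigma\,}H^1(C,f^*\cN)\big).
\end{equation}
A \emph{field} on $f$ is a section $p$ of $\omega_C\otimes f^*\cN^\vee$. By Serre duality, \eqref{h2} is dual to the space of fields with $p\circ d\sigma=0$.

\begin{dfn}
The pair $(G,\sigma)$ is \emph{admissible} if no $G$-fixed map in $\cM(Z)$ carries a non-zero $G$-invariant field with $p\circ d\sigma=0$. In that case, the fixed part of $\TT_\sigma$ has amplitude $[0,1]$, so it defines a virtual cycle on $\cM(Z)^G$ by (F3). The \emph{residue} is the rational function
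\[
R_G(\sigma):=q_*\left(\alpha\cap\frac{[\cM(Z)^G]^\vir}{e_G(\TT_\sigma^{\mathrm{mov}})}\right).
\]
\end{dfn}

There are two extreme cases. If $\sigma$ is transverse, then $(G,\sigma)$ is admissible, and $\TT_\sigma$ gives the usual obstruction theory for the smooth stack $Z$. For the trivial torus, we then have $R_1(\sigma)=q_*(\alpha\cap[\cM(Z)]^\vir)$.

The pair $(G,0)$ is admissible when $G$-fixed maps carry no non-zero invariant field at all. Then $(G,\sigma)$ is admissible for every invariant $\sigma$, and so is $(T,0)$. The complex $\TT_0$ is the direct sum of the virtual tangent complex of $\cM$ and of $R\pi_*f^*\cN[-1]$. On $\cM^T$, the fixed part of $R\pi_*f^*\cN$ is a vector bundle added to the obstructions, and its moving part is subtracted from $N^\vir$. Therefore $R_T(0)$ is the \emph{twisted class}
\begin{equation}\label{tw}
\Tw(\cP,\cN):=q_*\left(\alpha\cdot e_T(R\pi_*f^*\cN)\cap\frac{[\cM^T]^\vir}{e_T(N^\vir)}\right).
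\end{equation}
This is the class written $[\cM]^{\vir,T}\cdot e_T(R\pi_*f^*\cN)\cdot\alpha$ in \cite{G}. For $\cP$ toric, it is an explicit sum over graphs; see \cite{Liu}.

\subsection{Moving the section and shrinking the torus}

\begin{lem}\label{move}
Set $\sigma_c=(1-c)\sigma_0+c\sigma_1$. If $(G,\sigma_c)$ is admissible for all $c\in\CC$, then $R_G(\sigma_0)=R_G(\sigma_1)$.
\end{lem}

\begin{proof}
The $\sigma_c$ form one section on $\cP\times\aA^1$, and we carry out the construction above relative to $\aA^1$. The fixed locus is closed in $\cM^G\times\aA^1$, and its relative obstruction theory is perfect by admissibility. We get a localized class on $\Mgn\times\aA^r\times\aA^1$, whose restriction over $c$ is $R_G(\sigma_c)$ by (F2). By homotopy invariance, this restriction does not depend on $c$.
\end{proof}

\begin{lem}\label{shrink}
Let $G\subset H$ be subtori of $T$, and let $\sigma$ be $H$-invariant. If $(G,\sigma)$ is admissible, then so is $(H,\sigma)$, and $R_H(\sigma)\spec R_G(\sigma)$. If moreover $G$ is trivial, then $R_H(\sigma)$ is a polynomial.
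\end{lem}

\begin{proof}
The first claim holds because $H$-invariant maps and fields are $G$-invariant. The stack $F=\cM(Z)^G$ and its perfect obstruction theory are $H$-equivariant. Write the $G$-moving part of $\TT_\sigma|_F$ as a difference $V-V'$ of $H$-equivariant bundles without $G$-fixed part.

By excision, the cokernel of $e_H(V)$ on $A^H_*(F)$ is $A_*^H(V\setminus0)$. Since $G$ has no fixed point in $V\setminus0$, this module is killed by a polynomial $D$ with $D|_G\neq0$. To recall why, stratify $V\setminus 0$ by the identity component $H_0$ of the stabilizer, and for each stratum pick a character trivial on $H_0$ but not on $G$. It acts nilpotently on the Chow group of the stratum, because $H/H_0$ acts there with finite stabilizers. A product of powers of these characters is a suitable $D$.

Hence there is a class $\xi\in A_*^H(F)$ with
\[
e_H(V)\cap\xi=D\cdot e_H(V')\cap[F]^\vir.
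\]
Let $A=q_*(\alpha\cap\xi)$, which is a polynomial. Restricting the equation to $G$ and dividing by $e_G(V)$ gives $A|_G=D|_G\cdot R_G(\sigma)$. Applying instead (F3) to the action of $H$ on $F$ and dividing by $e_H(V)$ gives $A=D\cdot R_H(\sigma)$, because the $H$-moving part of $\TT_\sigma$ is the sum of $V-V'$ and of the virtual normal bundle of $F^H$ in $F$. If $G$ is trivial, we take $V=V'=0$ and $D=1$.
\end{proof}

\section{Hodge quantum Lefschetz theorem}

Let $G\subset T$ be a subtorus, and let $\cX\subset\cP$ be the zero locus of a transverse $G$-invariant section $\sigma$ of $\cN$. Let $X$ be the fiber of $\cX\to\aA^r$ at a point $s_0$ over which this morphism is smooth. We set
\[
\Hdg_r(X):=q_*\big(\alpha\cdot e(\EE^\vee)^r\cap[\cM(X)]^\vir\big)\in A_*(\Mgn).
\]
It is the Hodge--Gromov--Witten class of $X$ for $r=1$, and the Gromov--Witten class for $g=0$. By the definition of $\cM(X)$, it is summed over the curve classes of $X$ with the given image in $\cP$.

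\begin{lem}\label{hodge}
We have $R_1(\sigma)=\Hdg_r(X)$.
\end{lem}

\begin{proof}
Pull back $\cX$ along the map
\[
\aA^r\times\aA^1\longrightarrow\aA^r,\qquad(s,c)\longmapsto s_0+c(s-s_0).
\]
The result is proper over $\aA^r\times\aA^1$. It is smooth over the $c$-line: for $c\neq0$ it is a trivial family with fiber $\cX$, and along $c=0$ we use the smoothness of $\cX\to\aA^r$ over $s_0$. Its fibers at $c=1$ and $c=0$ are $\cX$ and $X\times\aA^r$. By (F2), these two targets give the same class on $\Mgn\times\aA^r$, and \eqref{product} concludes the proof.
\end{proof}

\begin{thm}[Hodge quantum Lefschetz]\label{main}
Assume that
\begin{itemize}
\item $\cX^G=\cP^G$;
\item $H^1(C,f^*\cN)=0$ for all stable maps $f\colon C\to\cP$ with $C$ smooth, of genus zero, and with at most two markings.
\end{itemize}
Then $\Tw(\cP,\cN)$ is defined and specializes to a polynomial in the parameters of $G$, with constant term $\Hdg_r(X)$.

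If $\cP=P\times\aA^r$, the same holds for the push-forward to $\Mgn$ of the class
\begin{equation}\label{trivial}
e_T(\EE^\vee\otimes T_0\aA^r)\cdot e_T(R\pi_*f^*\cN)\cdot\alpha\cap[\cM(P)]^{\vir,T},
\end{equation}
defined by localization.
\end{thm}

\begin{proof}
We first show that $(G,0)$ is admissible. Let $p$ be an invariant field on a fixed map $f\colon C\to\cP$. Since $\cX^G=\cP^G$, the normal bundle $\cN$ has no zero weight along $\cP^G$. Now $G$ acts trivially on $\omega_C$ at the nodes and along the components that it fixes pointwise, so $p$ vanishes there. The normalization $C'$ of any other component has genus zero and at most two special points. As $p$ vanishes at the nodes, it restricts to an element of $H^0(C',\omega_{C'}\otimes f^*\cN^\vee)=H^1(C',f^*\cN)^\vee=0$. Thus $p=0$.

It follows that $(G,c\sigma)$ is admissible for all $c$. Lemmas~\ref{shrink}, \ref{move}, \ref{shrink}, and~\ref{hodge} give, in this order,
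\[
\Tw(\cP,\cN)=R_T(0)\ \spec\ R_G(0)\ =\ R_G(\sigma)\ \spec\ R_1(\sigma)\ =\ \Hdg_r(X),
\]
and $R_G(\sigma)$ is a polynomial. The last assertion follows from \eqref{product}.
\end{proof}

\begin{rem}
The case $r=1$, $G=\CC^*$ is \cite[Theorem 3.8]{G}. The section $\sigma$ is not listed among the hypotheses there, but it is assumed in the proof; see the proof of \cite[Proposition 3.2]{G}.
\end{rem}

\section{Hypersurfaces in weighted projective spaces}

Let $X$ be a smooth hypersurface of degree $d$ in the stack $\PP(\underline w)=\PP(w_1,\dotsc,w_N)$, and let the insertions be ambient. Any two such hypersurfaces are deformation equivalent, so we may choose the equation $W$ of $X$.

\subsection{Chain polynomials}
Assume that $W=x_1^{a_1}x_2+\dotsb+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N}$ has degree $d$. Let $T=(\CC^*)^N$ act on $\cP=\PP(\underline w)\times\aA^1$ with weight $t_j$ on $x_j$ and $-a_Nt_N$ on the coordinate $s$ of $\aA^1$. We linearize $\cN=\cO(d)$ so that it has weight $-dt_j/w_j$ in the chart $x_j=1$.

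\begin{thm}[Chain hypersurfaces]\label{chain}
Under the specialization $t_j=(-a_1)\dotsm(-a_{j-1})\,t$, the push-forward to $\Mgn$ of
\[
e_T(\EE^\vee\otimes T_0\aA^1)\cdot e_T(R\pi_*f^*\cO(d))\cdot\alpha\cap[\cM(\PP(\underline w))]^{\vir,T}
\]
becomes a polynomial in $t$, with constant term $\Hdg_1(X)$.
\end{thm}

\begin{proof}
The specialization defines a subtorus $G=\CC^*$ which preserves the section
\[
\hW=x_1^{a_1}x_2+\dotsb+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N}s.
\]
At a critical point of $\hW$, the derivative $\partial_s$ gives $x_N=0$. If $N\geq2$, then $w_N<d$, so $a_N\geq2$ and $\partial_{x_N}$ gives $x_{N-1}=0$. For $1<j<N$, the equation $x_{j-1}^{a_{j-1}}+a_jx_j^{a_j-1}x_{j+1}=0$ shows that
\begin{equation}\label{descend}
x_{j+1}=0\ \Longrightarrow\ x_{j-1}=0.
\end{equation}
So $x=0$, and the section is transverse. Its fiber at $s=1$ is $X$.

At a $G$-fixed point with $x_j\neq0$, the weight $-dt_j/w_j$ of $\cN$ is non-zero, so the invariant section $\hW$ vanishes there. On a smooth curve of genus zero with at most two markings, $\omega_C\otimes f^*\cO(-d)$ has negative degree, so $H^1(C,f^*\cO(d))=0$. Hence Theorem~\ref{main} applies.
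\end{proof}

\begin{rem}
For a sum of $r$ chains in disjoint variables, take one parameter $s$ for each chain, and let $G=\CC^*$ act on each chain by a non-zero multiple of the weights above. The same proof shows that \eqref{trivial} computes $\Hdg_r(X)$. For $g=0$, this is \cite[Theorem 4.13]{G} for polynomials without loops.
\end{rem}

\subsection{An ambient space for loop polynomials}
For $W=x_1^{a_1}x_2+\dotsb+x_N^{a_N}x_1$, multiplying the last monomial by $s$ gives a family with a singular point. In the chart $x_N=1$, its equation is $Q=x_1^{a_1}x_2+\dotsb+x_{N-1}^{a_{N-1}}+x_1s$. In \cite[Theorem 4.8]{G}, this point is blown up with weights making $Q$ homogeneous, and the theory is twisted by $\cO(d-E)$, where $E$ is the exceptional divisor. However, the coordinate point of $E$ corresponding to $x_{N-1}$ is fixed and does not lie on the strict transform. So the fixed loci differ, and the formula itself can fail.

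\begin{exa}\label{counter}
Take $W=x_1x_2+x_2^2x_3+x_3x_1$ in $\PP(2,1,1)$, with $g=n=1$, curve class $0$, and the untwisted insertion $1$. Then $Q$ is a non-degenerate quadratic form, the blow-up is the ordinary one, and the strict transform $\widetilde\cX$ is smooth. The specialization gives $(x_1,x_2,x_3,s)$ the weights $(t,-t,2t,-3t)$. At the center, all tangent weights equal $u=-3t$, and $\cO(3)$ has weight $2u$. Thus $E=\PP^2$ is fixed pointwise, and $L=\cO(3-E)$ has weight $u$ along it.

Write $\lambda=c_1(\EE)$. Push-forward from the origin to $\aA^1$ multiplies by $u$, so the contribution of $E$ to the twisted class is
\[
u\int_E\frac{(c_3-\lambda c_2)\,(1+\lambda/c_1(L))}{e(N_E)}=u\Big(3+\frac{3\lambda}u-\frac{3\lambda}u\Big)=3u,
\]
where the $c_i$ are the Chern classes of the blow-up. On the other hand, by Lemmas~\ref{shrink} and~\ref{hodge}, $\Hdg_1(X)$ is the constant term of the localization formula for $\widetilde\cX$. In that formula, the conic $Y=E\cap\widetilde\cX$ contributes
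\[
u\int_Y\frac{c_2(\widetilde\cX)-\lambda c_1(\widetilde\cX)}{e(N_{Y/\widetilde\cX})}=2u-2\lambda.
\]
The two remaining fixed points are isolated, and near them $L$ is the normal bundle of $\widetilde\cX$, so they contribute equally to both formulas. The two sides of \cite[Theorem 4.8]{G} therefore differ by $2\lambda\neq0$.
\end{exa}

The remedy is to deform two consecutive monomials of each loop. Let $W$ be an invertible polynomial with an isolated singularity. By \cite{KS}, it is a sum of $r$ chains and loops in disjoint variables, which we call blocks; Fermat monomials count as chains. We number the variables $x_1,\dotsc,x_k$ of each loop so that $a_{k-1}\geq2$. This excludes only quadratic loops, for which the positive weights required in \cite{G} do not exist either.

\begin{cons}\label{ambient}
Let $\hW$ be obtained from $W$ by deforming each chain as in Theorem~\ref{chain} and replacing each loop by
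\begin{equation}\label{loopdef}
x_1^{a_1}x_2+\dotsb+x_{k-2}^{a_{k-2}}x_{k-1}+z\,x_{k-1}^{a_{k-1}}x_k+s\,x_k^{a_k}x_1.
\end{equation}
Each block has its own new variables. Every monomial of \eqref{loopdef} has weight zero for the two gradings
\[
\begin{array}{c|cccc}
&x_j\ (j<k)&x_k&s&z\\ \hline
\gamma&(-a_1)\dotsm(-a_{j-1})&(-a_1)\dotsm(-a_{k-1})&(-a_1)\dotsm(-a_k)-1&0\\
\eta&0&1&-a_k&-1
\end{array}
\]
and hence for $\kappa=(-1)^km\gamma+\eta$, where $m$ is a large integer. According to the sign of $\kappa$, we call the variables
\[
s,\ x_{k-1},\ x_{k-3},\dotsc\quad\text{\emph{positive}},\qquad z,\ x_k,\ x_{k-2},\dotsc\quad\text{\emph{negative}}.
\]

Let $K$ be the torus with one factor acting on the $x_j$ by $\underline w$ and, for each loop, one factor acting on its block by $\kappa$. For a generic rational character $\theta=(1,\theta')$ of $K$, let $U$ be the semistable locus in the space of all variables. It consists of the points for which $\theta$ lies in the cone spanned by the weights of the non-zero coordinates. We set $\cP=[U/K]$, and we let $\cN$ be the line bundle of character $(d,0)$, so that $\hW$ is a section of $\cN$.

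The stack $\cP$ is a smooth toric DM stack. Its coarse space is projective over the affine quotient $\aA^r$, whose coordinates are $s$ for a chain and $sz^{\kappa(s)}$ for a loop. Over $(\CC^*)^r$, we can normalize every $z$ to $1$, and $\cP$ becomes $\PP(\underline w)\times(\CC^*)^r$. The fiber of $\{\hW=0\}$ at $(1,\dotsc,1)$ is $X$. We take the curve class and the isotropies from this fiber, and we extend ambient insertions using the line bundle of character $(1,0)$.
\end{cons}

We use two choices of $\theta'$.
\begin{enumerate}
\item[(A)] \emph{$W$ is a single loop.} The numbers $u_j=|\gamma(x_j)|/w_j$ satisfy $u_{j+1}/u_{j-1}=a_j(d-w_j)/w_{j+1}\geq a_j$. So, for $m$ large, $\kappa(x_N)/w_N$ is strictly smaller than the other $\kappa(x_j)/w_j$, and we take $\theta'$ slightly above it. At every point of $U$, we then have
\[
x\neq0,\qquad(x_N,z)\neq0,\qquad(x_1,\dotsc,x_{N-1},s)\neq0.
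\]
On coarse spaces, $\cP$ is a weighted blow-up of the same point as in \cite{G}, with other weights.
\item[(B)] \emph{$W$ is arbitrary.} We take $\theta'$ so small that every cone spanned by weights and containing $\theta$ also contains $(1,0)$. At every point of $U$, some $x_j$ is then non-zero and either belongs to a chain, or belongs to a loop in which a variable of the opposite sign is also non-zero.
\end{enumerate}

\begin{lem}\label{transverse}
In both cases, the section $\hW$ is transverse.
\end{lem}

\begin{proof}
The chain blocks have no critical point with $x\neq0$. By (A) and (B), it suffices to show that at a critical point of \eqref{loopdef} with $x\neq0$, either all negative variables vanish, or $x_1=\dotsb=x_{k-1}=s=0$. The implication \eqref{descend} holds for $1<j<k$. Moreover $sz=0$, since otherwise rescaling the $x_j$ would give a non-zero critical point of the original loop.

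Suppose $x_k=0$, so that $x_{k-2}=x_{k-4}=\dotsb=0$. If $z\neq0$, then $s=0$, the derivative $\partial_{x_k}$ gives $x_{k-1}=0$, and \eqref{descend} gives $x=0$. Hence $z=0$, and we are in the first case.

Suppose $x_k\neq0$. Then $\partial_z$ gives $x_{k-1}=0$. Since $a_{k-1}\geq2$, the derivative $\partial_{x_{k-1}}$ gives $s=0$ if $k=2$, and $x_{k-2}=0$ if $k>2$. In the latter case, \eqref{descend} gives $x_1=\dotsb=x_{k-1}=0$, and then $\partial_{x_1}$ gives $s=0$.
\end{proof}

\subsection{Loop and invertible polynomials}
Let $T=(\CC^*)^{N+r}$ scale the variables $x_j$ and $s$. It acts on $\cN=[U\times\CC/K]$ through the factor $U$. Let $G=(\CC^*)^r\subset T$ have one factor for each block, acting on a chain as in Theorem~\ref{chain} and on a loop by $\gamma$. These are the tori of \cite{G}. Finally, set
\[
W^\circ=\sum_{\text{loops}}\big(x_{k-2}^{a_{k-2}}x_{k-1}+x_{k-4}^{a_{k-4}}x_{k-3}+\dotsb\big),
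\]
where only positive indices occur. The monomials of $W^\circ$ involve disjoint variables. Let $H\subset T$ be the subtorus preserving them, so that $G\subset H$.

\begin{thm}[Loop and invertible hypersurfaces]\label{loop}
Consider case \textup{(A)} in any genus, or case \textup{(B)} in genus zero. The class $\Tw(\cP,\cN)$ is defined and can be specialized first to $H$ and then to $G$. The result is a polynomial, with constant term $\Hdg_r(X)$.
\end{thm}

\begin{proof}
We show that $(G,W^\circ)$ and $(H,0)$ are admissible. Let $p$ be a non-zero $G$-invariant field on a $G$-fixed map $f\colon C\to\cP$. Choose a component $C'$ on which $p\neq0$, and let $S$ be the set of variables that do not vanish at a general point of $C'$.

Let $\phi$ be a monomial in the variables of $S$ which is a section of $\cN^{\otimes l}$, with $l\geq0$. Then $\phi$ is $G$-invariant. Indeed, $p^lf^*\phi$ is a non-zero section of $\omega_C^{\otimes l}|_{C'}$, and all such sections are invariant: either $G$ acts trivially on $C'$, or they are multiples of $(dv/v)^l$, where $v$ is a coordinate on the open orbit.

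Taking $\phi=x_j^d$, we see that $S$ contains no $x_j$ from a chain. We claim that $S$ does not contain two variables of opposite signs from one loop, at least one of which lies in $\{x_k,s,z\}$. Such a pair would give a non-constant monomial $\phi$ with $\kappa(\phi)=0$ and degree divisible by $d$. We would get $\gamma(\phi)=0$, hence $\eta(\phi)=0$. The table then forces $\phi$ to be a power of $sx_k^{a_k}$, whose $\kappa$-weight is $-\kappa(x_1)\neq0$. This proves the claim.

In case (A), the set $S$ contains $x_N$ or $z$, so it contains no positive variable. It also meets $\{x_1,\dotsc,x_{N-1},s\}$. In case (B), it contains two variables of opposite signs from one loop, and both are among $x_1,\dotsc,x_{k-1}$. In either case, $S$ contains a negative variable $x_j$ with $j\leq k-2$. Since $\partial W^\circ/\partial x_{j+1}=x_j^{a_j}$, we cannot have $p\circ dW^\circ=0$. Thus $(G,W^\circ)$ is admissible.

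Now suppose that $f$ and $p$ are $H$-invariant. No monomial of $W^\circ$ has both of its variables in $S$. In case (A), this is because $S$ has no positive variable. In case (B), it is because $p\cdot f^*(x_j^{a_j}x_{j+1})$ lies in $H^0(C,\omega_C)=0$. Therefore some one-parameter subgroup of $H$ acts on the variables of $S$ as a positive multiple of the first factor of $K$. It fixes $f(C')$ pointwise, hence also $C'$ by stability, and it scales $f^*\cN|_{C'}$ non-trivially. This contradicts the invariance of $p$. Thus $(H,0)$ is admissible.

The monomials of $\hW$ are independent characters of $T$. So, for $c\neq0$, the section $(1-c)W^\circ+c\hW$ is a translate of $\hW$ under $T$, and it is transverse by Lemma~\ref{transverse}. Lemmas~\ref{move}, \ref{shrink}, and~\ref{hodge} now give
\[
R_T(0)\spec R_H(0)=R_H(W^\circ)\spec R_G(W^\circ)=R_G(\hW)\spec R_1(\hW)=\Hdg_r(X),
\]
and $R_G(\hW)$ is a polynomial.
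\end{proof}

\end{document}
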